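\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,tikz,geometry,hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{obs}[thr]{Observation}
\newtheorem{prob}[thr]{Problem}

\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{c_{\mathcal D}}

\title{Counterexamples to the directed version of Jones' conjecture: maximum degree, connectivity and improved ratio bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Jones' conjecture from 2002 states that all cycles of a planar graph can be destroyed by deleting at most twice as many vertices as there are cycles in a largest disjoint packing. For directed cycles in planar digraphs, the optimal factor was known to lie between $2$ and $8.38$. We show that it is not $2$: there is a planar oriented graph on $15$ vertices that has no three disjoint directed cycles, but in which five vertices are needed to meet all directed cycles. The smallest maximum degree of such a counterexample is $4$. We also construct infinitely many strongly $2$-connected counterexamples with $4$-connected underlying graph whose ratio tends to $\frac52$. Finally, we prove that the factor $3$ suffices for planar digraphs of maximum degree at most $5$, so that for this class the optimal factor lies between $\frac52$ and $3$.
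\end{abstract}

\section{Introduction}

Throughout, digraphs are finite and have no loops, cycles in digraphs are directed, and \textit{disjoint} means vertex-disjoint. The \textit{degree} of a vertex is the sum of its in-degree and out-degree. For a graph or digraph $D$, let $\nu(D)$ be the largest number of pairwise disjoint cycles, and let $\tau(D)$ be the smallest size of a \textit{feedback vertex set}, that is, a set of vertices meeting every cycle. We put
$$
\cD:=\sup\left\{\frac{\tau(D)}{\nu(D)}: D\text{ is a planar digraph containing a cycle}\right\}.
$$

Gallai and Younger conjectured that $\tau(D)$ is bounded by a function of $\nu(D)$ for all digraphs $D$. McCuaig~\cite{McC93} settled the case $\nu(D)=1$, Reed and Shepherd~\cite{RS96} settled the planar case, and Reed, Robertson, Seymour and Thomas~\cite{RRST96} proved the full conjecture. For undirected planar graphs, the optimal bound is predicted by the following well-known conjecture.

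\begin{conj}[Jones' conjecture~\cite{KLL02}]
\label{conj:Jones}
Every planar graph $G$ satisfies $\tau(G)\le 2\nu(G)$.
\end{conj}

Conjecture~\ref{conj:Jones} is known to hold with $3$ in place of $2$~\cite{CGH14,CFS12,MYZ13}, and it holds as stated for subcubic graphs~\cite{B21}. For planar digraphs, the complete digraph on three vertices gives $\cD\ge 2$, and to our knowledge no better lower bound has been published. This leaves open whether the directed version of Jones' conjecture is true.

\begin{prob}[Directed version of Jones' conjecture]
\label{prob:main}
Does every planar digraph $D$ satisfy $\tau(D)\le 2\nu(D)$? In other words, is $\cD=2$?
\end{prob}

The upper bound on $\cD$ has been improved several times by way of the fractional packing number $\nu^*(D)$. Building on work of Goemans and Williamson~\cite{GW98}, Berman and Yaroslavtsev~\cite{BY12} showed that $\tau(D)\le 2.4\,\nu^*(D)$ for planar digraphs. The ratio $\nu^*(D)/\nu(D)$ was bounded by $28$ in~\cite{RS96}, by $15.95$ by Cames van Batenburg, Esperet and M\"uller~\cite{CEM17}, by $5$ by Schlomberg, Thiele and Vygen~\cite{STV23}, and by slightly less than $3.5$ by Schlomberg~\cite{S24}. The last result gives $\cD\le 8.38$. A related line of research compares $\tau(D)$ with the order of $D$. Knauer, Valicov and Wenger~\cite{KVW17} and Dreyer, Pinlou and Valicov~\cite{DPV26} constructed planar digraphs for which $\tau(D)/|V(D)|$ is large. Our digraphs are similar in spirit to theirs, but we also need to control $\nu(D)$.

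Our construction resembles those in the disproof, in August 2026, of the Albertson-Berman conjecture on induced forests in planar graphs by Jung~\cite{J26} and Makarov~\cite{M26}, and its refinement by Cames van Batenburg, Goedgebeur and Jooken~\cite{CGJ26}. These papers use a gadget with two distinguished vertices that costs one extra deletion exactly when both of them are kept. In~\cite{CGJ26}, a gadget is summarized by its optimum for each trace on the distinguished vertices, and counterexamples arise by gluing gadgets along these vertices or by arranging an odd number of them in a ring. Our digraphs can be described in similar terms. The additional feature of our gadgets is that two of them, glued at a deleted vertex, behave like a single longer gadget.

In Section~\ref{sec:degree}, we answer Problem~\ref{prob:main} in the negative with a digraph on $15$ vertices, which yields $\cD\ge\frac52$, and we show that the smallest maximum degree of a counterexample is $4$. In Section~\ref{sec:connected}, we give infinite families of well-connected counterexamples, one of which has ratio tending to $\frac52$. In Section~\ref{sec:upper}, we prove that $\tau(D)\le 3\nu(D)$ for planar digraphs of maximum degree at most $5$. We do not determine $\cD$, and Conjecture~\ref{conj:Jones} itself is not affected by our results. Section~\ref{sec:open} collects some remaining questions.

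\section{The smallest maximum degree of a counterexample is $4$}
\label{sec:degree}

By a \textit{counterexample} we mean a planar digraph $D$ with $\tau(D)>2\nu(D)$. We begin by ruling out maximum degree at most $3$, using the planar form of the Lucchesi-Younger theorem.

\begin{thr}[Lucchesi and Younger~\cite{LY78}]
\label{th:LY}
In a planar digraph, the largest number of pairwise arc-disjoint cycles equals the smallest number of arcs that together meet every cycle.
\end{thr}

A \textit{block} at a vertex $v$ of a plane digraph is a maximal set of arcs that are consecutive around $v$ and either all enter $v$ or all leave $v$. A family of pairwise arc-disjoint cycles in a plane digraph is \textit{touching} if every vertex lies on at most two of them and, at every vertex lying on two of them, their four arcs alternately enter and leave the vertex. The next lemma will be used again in Section~\ref{sec:upper}.

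\begin{lem}
\label{lem:reduction}
Let $D$ be a plane digraph with at most four blocks at every vertex. Then some plane digraph $U$ with $\nu(U)\le\nu(D)$ is the union of a touching family $\cC$ with $|\cC|\ge\tau(D)$. If $D$ has at most two blocks at every vertex, then $\cC$ can be chosen to consist of disjoint cycles.
\end{lem}

\begin{proof}
For each vertex $v$ and each block $B$ at $v$, add a new vertex $v_B$ close to $v$ and move the ends of the arcs of $B$ from $v$ to $v_B$. Add the arc $v_Bv$ if the arcs of $B$ entered $v$, and the arc $vv_B$ otherwise. This gives a plane digraph $D'$. A cycle of $D'$ through $v_B$ uses the arc between $v_B$ and $v$. Hence the cycles of $D'$ correspond bijectively to those of $D$, and $\nu(D')=\nu(D)$.

By Theorem~\ref{th:LY}, $D'$ has a family $\cC$ of arc-disjoint cycles and a set of $|\cC|$ arcs meeting every cycle. The head of each of these arcs is of the form $v$ or $v_B$ with $v\in V(D)$, and every cycle through that arc contains $v$. Therefore $\tau(D)\le|\cC|$.

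No vertex $v_B$ lies on two members of $\cC$. A vertex $v\in V(D)$ has one arc in $D'$ for each of its blocks. So it can lie on two members of $\cC$ only if it has exactly four arcs in $D'$, and then these alternately enter and leave $v$. Thus $\cC$ is touching, and its members are disjoint if no vertex has four blocks. Let $U$ be their union.
\end{proof}

A vertex of degree at most $3$ has at most two blocks, so we obtain the following known consequence of Theorem~\ref{th:LY}.

\begin{obs}
\label{obs:subcubic}
Every planar digraph $D$ of maximum degree at most $3$ satisfies $\tau(D)=\nu(D)$.
\end{obs}

We now describe the gadgets. For $t\ge1$, the digraph $S_t$ has vertices $o_1,\dots,o_t$, $i_1,\dots,i_t$ and $\ell_0,\dots,\ell_t$. The vertices $\ell_j$ are called \textit{links}. The arcs of $S_t$ are those of the $4$-cycles
$$
C_j:\quad \ell_{j-1}\to o_j\to\ell_j\to i_j\to\ell_{j-1}\qquad(1\le j\le t),
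$$
together with the \textit{bypass arcs} $o_j\to o_{j+1}$ and $i_{j+1}\to i_j$ for $1\le j<t$. The links $\ell_0$ and $\ell_t$ are the \textit{distinguished vertices}. In analogy with~\cite{CGJ26}, for $X\subseteq\{\ell_0,\ell_t\}$ we define
$$
p_t(X):=\min\bigl\{|W\setminus\{\ell_0,\ell_t\}| : W\text{ is a feedback vertex set of }S_t\text{ and }\{\ell_0,\ell_t\}\setminus W=X\bigr\}.
$$

\begin{lem}
\label{lem:profile}
For every $t\ge1$, we have
$$\bigl(p_t(\{\ell_0\}),\,p_t(\{\ell_t\}),\,p_t(\{\ell_0,\ell_t\})\bigr)=(t-1,\,t-1,\,t).$$
\end{lem}

\begin{proof}
Deleting all the $o_j$, or all the $i_j$, makes $S_t$ acyclic, and no arc joins a vertex $o_j$ to a vertex $i_h$. Hence every cycle of $S_t$ contains at least two links. The upper bounds follow by deleting $\ell_1,\dots,\ell_{t-1}$ and, if both distinguished vertices are kept, also $o_1$, which is the only out-neighbour of $\ell_0$.

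We prove $p_t(\{\ell_0,\ell_t\})\ge t$ by induction on $t$. Let $W$ be a feedback vertex set containing neither $\ell_0$ nor $\ell_t$. If $W$ contains all of $\ell_1,\dots,\ell_{t-1}$, then it needs a further vertex to meet the cycle
$$
\ell_0\to o_1\to\dots\to o_t\to\ell_t\to i_t\to\dots\to i_1\to\ell_0 ,
$$
so $|W|\ge t$. Otherwise $\ell_a\notin W$ for some $0<a<t$. Then $S_t$ contains a copy of $S_a$ with distinguished vertices $\ell_0,\ell_a$ and a copy of $S_{t-a}$ with distinguished vertices $\ell_a,\ell_t$, and these share only $\ell_a$. By induction, $|W|\ge a+(t-a)=t$.

Finally, suppose that $W$ contains $\ell_t$ but not $\ell_0$, and let $a$ be the largest index with $\ell_a\notin W$. Then $W$ contains $\ell_{a+1},\dots,\ell_{t-1}$ and, by the previous paragraph, at least $a$ vertices of the initial copy of $S_a$. Hence $p_t(\{\ell_0\})\ge t-1$. The remaining case is symmetric.
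\end{proof}

For $k\ge4$, let $D_k$ be obtained from $S_k$ by identifying $\ell_0$ with $\ell_k$ and adding the arcs $o_k\to o_1$ and $i_1\to i_k$. Indices in $D_k$ are taken modulo $k$. The digraph $D_k$ has $3k$ vertices and no cycle of length $2$, and all its in-degrees and out-degrees equal $2$. It is planar: place the $o_j$, the links and the $i_j$ on three concentric circles, as in Fig.~\ref{fig:D5}. We write $O$ for the cycle formed by the $o_j$ and $I$ for the cycle formed by the $i_j$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  vtx/.style={circle,draw,inner sep=0.6pt,minimum size=15pt,font=\small},
  lnk/.style={vtx,fill=black!15}]
\foreach \j in {1,...,5}{
  \node[vtx] (o\j) at ({90-72*(\j-1)}:3.7) {$o_{\j}$};
  \node[lnk] (l\j) at ({54-72*(\j-1)}:2.15) {$\ell_{\j}$};
  \node[vtx] (i\j) at ({90-72*(\j-1)}:1.15) {$i_{\j}$};
}
\foreach \j/\h in {1/2,2/3,3/4,4/5,5/1}{
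  \draw[->] (o\j)--(l\j);
  \draw[->] (l\j)--(o\h);
  \draw[->] (i\h)--(l\j);
  \draw[->] (l\j)--(i\j);
  \draw[->,line width=1.3pt] (o\j)--(o\h);
  \draw[->,line width=1.3pt] (i\h)--(i\j);
}
\end{tikzpicture}
\caption{The digraph $D_5$, for which $\tau=5$ and $\nu=2$. The links are shaded and the bypass arcs, which form the cycles $O$ and $I$, are bold.}
\label{fig:D5}
\end{figure}

\begin{lem}
\label{lem:Dk}
For every $k\ge4$, we have $\tau(D_k)=k$ and $\nu(D_k)=\lfloor k/2\rfloor$.
\end{lem}

\begin{proof}
We first sort the cycles of $D_k$ into three types. A cycle that avoids $V(I)$ can continue from $o_j$ only to $o_{j+1}$, either directly or through $\ell_j$, so it contains all of $V(O)$. Likewise, a cycle that avoids $V(O)$ contains all of $V(I)$. Every other cycle is called \textit{mixed}. A mixed cycle passes from $V(O)$ to $V(I)$ and back, so it contains at least two links, as well as a path $i_j\to\ell_{j-1}\to o_j$ for some $j$.

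The cycles $C_2,C_4,\dots,C_{2\lfloor k/2\rfloor}$ are disjoint. Conversely, consider any family of disjoint cycles. If all of them are mixed, then there are at most $\lfloor k/2\rfloor$ of them, because there are only $k$ links. If one of them contains $V(O)$, then each of the others contains $V(I)$, so the family has at most $2\le\lfloor k/2\rfloor$ members. The same holds with $O$ and $I$ exchanged. Hence $\nu(D_k)=\lfloor k/2\rfloor$.

The set $\{i_1,o_2,o_3,\dots,o_k\}$ meets the cycles of all three types, so $\tau(D_k)\le k$. Now let $W$ be any feedback vertex set. If two links lie outside $W$, then for some $0<a<k$ they are the distinguished vertices of a copy of $S_a$ and of a copy of $S_{k-a}$ that share no other vertex. Lemma~\ref{lem:profile} gives $|W|\ge a+(k-a)=k$. Otherwise $W$ contains at least $k-1$ links, a vertex of $O$ and a vertex of $I$, so $|W|>k$.
\end{proof}

For odd $k\ge5$ we therefore have $\tau(D_k)=2\nu(D_k)+1$. Taking $k=5$ and recalling Observation~\ref{obs:subcubic}, we arrive at the answer to Problem~\ref{prob:main}.

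\begin{thr}
\label{th:main}
There is a planar oriented graph $D$ on $15$ vertices with $\tau(D)=5$ and $\nu(D)=2$. Hence $\cD\ge\frac52$. The smallest maximum degree of a planar digraph $D$ with $\tau(D)>2\nu(D)$ is $4$.
\end{thr}

Subdividing arcs changes neither $\tau$ nor $\nu$, and both parameters are additive under disjoint unions. So for all $m$ and $g$, there is a planar digraph of maximum degree $4$ with $\tau=5m$ and $\nu=2m$ that has no cycle of length less than $g$.

\section{Counterexamples with connectivity $4$ and an infinite family with ratio tending to $5/2$}
\label{sec:connected}

One may ask whether stronger connectivity assumptions restore the factor $2$. A digraph on at least three vertices is \textit{strongly $2$-connected} if it is strongly connected and remains so after the deletion of any one vertex. We call a digraph \textit{$4$-connected} if its underlying undirected graph is $4$-connected.

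\begin{lem}
\label{lem:connected}
For every $k\ge4$, the digraph $D_k$ is strongly $2$-connected and $4$-connected.
\end{lem}

\begin{proof}
If at most one link is deleted, then $O$ and $I$ remain, and every remaining link has arcs to and from both of them. If a vertex of $O$ is deleted, then $I$ remains, every link has arcs to and from $I$, and every remaining $o_j$ has arcs to and from links. The deletion of a vertex of $I$ is symmetric. Hence $D_k$ is strongly $2$-connected.

The underlying graph of $D_k$ is the line graph of the prism over a $k$-cycle, where the links correspond to the spokes. It thus suffices to show that every edge cut of the prism with at most three edges has a single vertex on one side. A cut that splits both rims has at least four edges, and a cut that splits neither rim has $k\ge4$ edges. If exactly one rim is split, then one side consists of $s\ge 1$ vertices of that rim and the cut has at least $s+2$ edges, so $s=1$.
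\end{proof}

Thus the digraphs $D_5,D_7,D_9,\dots$ form an infinite family of strongly $2$-connected $4$-connected counterexamples of maximum degree $4$. Their ratio tends to $2$, but the ratio $\frac52$ can be approached under the same connectivity assumptions.

\begin{thr}
\label{th:family}
For every $m\ge3$, there is a strongly $2$-connected $4$-connected planar oriented graph $E_m$ on $15m$ vertices, of maximum degree $5$, with $\tau(E_m)\ge5m$ and $\nu(E_m)\le2m+2$.
\end{thr}

\begin{proof}
Take $m$ disjoint copies of $D_5$, indexed by $h\in\mathbb Z_m$, and write $o_j^h$ for the vertex $o_j$ of copy $h$. Add the \textit{connecting arcs} $o_1^h\to o_4^{h+1}$ and $o_2^h\to o_3^{h+1}$ for every $h$. No two connecting arcs share a vertex, so the maximum degree is $5$. The vertices $o_1,o_2,o_3,o_4$ appear in this order on the outer face of $D_5$, so arranging the copies in a ring gives a plane drawing.

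Each copy contributes at least five vertices to any feedback vertex set. A cycle that is not contained in a single copy uses one of the two arcs from copy $0$ to copy $1$. Hence $\tau(E_m)\ge5m$ and $\nu(E_m)\le2m+2$.

After one vertex is deleted, every copy is still strongly connected by Lemma~\ref{lem:connected} and still has an arc to the next copy. After at most three vertices are deleted, every copy is still connected and at most three connecting arcs are lost, so at most one pair of consecutive copies ceases to be joined. This proves both connectivity claims.
\end{proof}

\section{The ratio is at most $3$ for maximum degree at most $5$}
\label{sec:upper}

We now show that Theorems~\ref{th:main} and~\ref{th:family} are not far from optimal for these degrees. In view of Lemma~\ref{lem:reduction}, we need to find many disjoint cycles in the union of a touching family. Applying the Four Colour Theorem to the contacts between the cycles, as is common in this area, would give a quarter of the size of the family. We obtain a third by also using cycles that do not belong to the family.

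We need a result on independent sets. Let $x_1v_1v_2x_2$ be a path in a graph in which $v_1$ and $v_2$ have degree $2$. A \textit{path--diamond replacement} deletes $v_1$ and $v_2$, and adds a new $5$-cycle $u_1z_1z_2u_2w$ together with the edges $x_1u_1$, $x_1u_2$ and $x_2w$. Let $\cG$ consist of $K_2$, the $5$-cycle, and all graphs obtained from the $5$-cycle by repeated path--diamond replacements. As usual, $\alpha(H)$ denotes the independence number of $H$.

\begin{thr}[Steinberg and Tovey~\cite{ST93}; Dvo\v{r}\'ak, Masa\v{r}\'ik, Mus\'ilek and Pangr\'ac~\cite{DMMP19}]
\label{th:independent}
Every triangle-free planar graph $H$ on $n\ge1$ vertices satisfies $\alpha(H)\ge\frac{n+1}{3}$. If $H\notin\cG$, then $\alpha(H)\ge\frac{n+2}{3}$.
\end{thr}

The exceptional graphs cannot occur in the situation that we will encounter.

\begin{lem}
\label{lem:exceptional}
Let $L$ be a planar graph with exactly one triangle $T$, and suppose that $H=L-V(T)$ is non-empty and that every vertex of $H$ has degree at least $3$ in $L$. Then $\alpha(H)\ge\frac{|V(H)|+2}{3}$.
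\end{lem}

\begin{proof}
By Theorem~\ref{th:independent}, it suffices to show that $H\notin\cG$. As $T$ is the only triangle, each vertex of $H$ has at most one neighbour in $T$, and adjacent vertices of $H$ have no common neighbour in $T$. So $H$ has minimum degree at least $2$, which excludes $K_2$, and each vertex of degree $2$ in $H$ has a neighbour in $T$.

Suppose that $H$ is a $5$-cycle $c_1c_2c_3c_4c_5$. Some vertex $r$ of $T$ has two neighbours in $H$, and these are nonadjacent, say $c_1$ and $c_3$. Then none of $c_2,c_4,c_5$ is adjacent to $r$, so each of them has a neighbour in $T-r$. The sets $\{c_1\}$, $\{c_3\}$, $V(T-r)$ and $\{r\}$, $\{c_2\}$, $\{c_4,c_5\}$ now form a $K_{3,3}$-minor of $L$, a contradiction.

For a graph $J$, let $J^+$ be obtained by adding a vertex adjacent to all vertices of degree $2$. Contracting $T$ in $L$ shows that $H^+$ is planar. To finish the proof, we show by induction that for every $J\in\cG$ with more than five vertices, the vertices of degree $2$ induce a matching with two edges and $J^+$ is not planar.

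The first replacement turns the $5$-cycle into $K_4$ with two opposite edges subdivided twice each. Its vertices of degree $2$ induce the required matching. Contracting each of them into its neighbour of degree $3$ turns $J^+$ into $K_5$.

Now let $J$ be obtained from a graph $J_0\in\cG$ with more than five vertices by a replacement at $x_1v_1v_2x_2$. By induction, $x_1$ and $x_2$ have degree at least $3$ in $J_0$. So the matching of $J$ is that of $J_0$ with $v_1v_2$ replaced by $z_1z_2$. Contracting $\{u_1,z_1\}$ to $v_1$ and $\{z_2,u_2,w\}$ to $v_2$ shows that $J_0^+$ is a minor of $J^+$. Hence $J^+$ is not planar.
\end{proof}

\begin{lem}
\label{lem:third}
The union $U$ of a touching family $\cC$ satisfies $\nu(U)\ge|\cC|/3$.
\end{lem}

\begin{proof}
We use induction on $|\cC|$, the case $\cC=\emptyset$ being trivial. Every family of arc-disjoint cycles in $U$ is touching. It is therefore enough to find in $U$ a non-empty family $\cP$ of disjoint cycles and a family $\cC'$ of arc-disjoint cycles such that
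\begin{equation}
\label{eq:step}
\text{no member of $\cP$ meets a member of $\cC'$}\quad\text{and}\quad |\cC|-3|\cP|\le|\cC'|<|\cC|.
\end{equation}

Let $K$ be the graph with vertex set $\cC$ in which two cycles are adjacent if they share a vertex. If some $C\in\cC$ has degree at most $2$ in $K$, then \eqref{eq:step} holds for $\cP=\{C\}$ and the family $\cC'$ of members of $\cC$ disjoint from $C$. So we may assume that $K$ has minimum degree at least $3$.

At a vertex shared by two cycles of $\cC$, the two arcs of each cycle are consecutive, because one enters and the other leaves. Hence the cycles do not cross: for distinct $C,C'\in\cC$, the arcs of $C'$ lie either all inside $C$ or all outside $C$. If some member of $\cC$ has another member inside it, let $A$ be an innermost member with this property and let $\cL$ be the set of members inside $A$. Otherwise, let $\cL=\cC$ and ignore $A$ in what follows.

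The interior of each member of $\cL$ is a face of $U$, which we call \textit{its face}. Joining a point in each of these faces to the shared vertices on its boundary shows that $K[\cL]$ is planar. Since no vertex lies on three members of $\cC$, the members of $\cL$ have no neighbours in $K$ outside $\cL\cup\{A\}$.

If $K[\cL]$ is triangle-free, then Theorem~\ref{th:independent} gives an independent set $\cP\subseteq\cL$ with $3|\cP|\ge|\cL|+1$, and \eqref{eq:step} holds with $\cC'=\cC\setminus(\cL\cup\{A\})$.

We may thus assume that some three cycles $X,Y,Z\in\cL$ pairwise meet. Choose vertices $x\in Y\cap Z$, $y\in X\cap Z$ and $z\in X\cap Y$, which are necessarily distinct. Let $\Gamma$ be a simple closed curve that runs from $y$ to $z$ through the face of $X$, from $z$ to $x$ through the face of $Y$, and from $x$ to $y$ through the face of $Z$. Let $\Delta$ be the closed disc bounded by $\Gamma$. Among all choices of $X,Y,Z,x,y,z$ and $\Gamma$, take one for which $\Delta$ contains as few arcs of $U$ as possible.

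The curve $\Gamma$ meets $U$ only in $x$, $y$ and $z$, so it is disjoint from all other members of $\cC$. In particular, $\Delta$ lies in the interior of $A$. Each of $X,Y,Z$ is split by $\Gamma$ into two directed paths: an \textit{inner path} contained in $\Delta$, and an \textit{outer path} that meets $\Delta$ only in its ends. At $z$, the inner paths of $X$ and $Y$ use consecutive arcs, so one of these paths ends at $z$ and the other starts there. The same holds at $x$ and $y$, and also for the outer paths. Consequently the three inner paths form a closed directed trail, which contains a cycle $C_{\rm in}$. Likewise, the three outer paths contain a cycle $C_{\rm out}$.

Let $\cH$ be the set of members of $\cC\setminus\{X,Y,Z\}$ contained in $\Delta$, and note that $\cH\subseteq\cL$. All other members of $\cC\setminus\{X,Y,Z\}$ are disjoint from $\Delta$. If $\cH=\emptyset$, then \eqref{eq:step} holds with $\cP=\{C_{\rm in}\}$ and $\cC'=\cC\setminus\{X,Y,Z\}$.

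Suppose that $\cH\ne\emptyset$, and let $L=K[\cH\cup\{X,Y,Z\}]$. This graph is planar, and every member of $\cH$ has all its neighbours in $L$, hence degree at least $3$ in $L$. We claim that $XYZ$ is the only triangle of $L$. Any other triangle contains some $C\in\cH$. Its three shared vertices can be chosen in $\Delta$, using $x$, $y$ or $z$ for a pair from $\{X,Y,Z\}$, and the corresponding curve can then be drawn in $\Delta$. The disc bounded by this curve is contained in $\Delta$ and misses an arc of $C$. This contradicts the choice of $\Delta$ and proves the claim.

By Lemma~\ref{lem:exceptional}, there is an independent set $\cP\subseteq\cH$ with $3|\cP|\ge|\cH|+2$. Put
$$
\cC'=\bigl(\cC\setminus(\cH\cup\{X,Y,Z\})\bigr)\cup\{C_{\rm out}\}.
$$
The members of $\cC'$ are arc-disjoint and avoid the interior of $\Delta$, while the members of $\cP$ lie in the interior of $\Delta$. As $|\cC'|=|\cC|-|\cH|-2$, condition \eqref{eq:step} holds.
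\end{proof}

A vertex has at most four blocks if its degree is at most $5$, and also if its in-degree or its out-degree is at most $2$. Lemmas~\ref{lem:reduction} and~\ref{lem:third} give $\tau(D)\le|\cC|\le3\nu(U)\le3\nu(D)$, which proves the following.

\begin{thr}
\label{th:upper}
Every plane digraph $D$ with at most four blocks at every vertex satisfies $\tau(D)\le3\nu(D)$. In particular, this holds for every planar digraph of maximum degree at most $5$, and for every planar digraph of maximum out-degree at most $2$.
\end{thr}

Thus the supremum of $\tau/\nu$ equals $1$ for planar digraphs of maximum degree at most $3$, and lies between $\frac52$ and $3$ for maximum degree $4$ and for maximum degree $5$.

\section{Open problems}
\label{sec:open}

Our results suggest the following questions.

\begin{prob}
Theorem~\ref{th:main} and~\cite{S24} give $\frac52\le\cD\le8.38$. Determine $\cD$. In particular, does Theorem~\ref{th:upper} extend to all planar digraphs?
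\end{prob}

\begin{prob}
Does every planar digraph $D$ of maximum degree $4$ satisfy $\tau(D)\le\frac52\nu(D)$?
\end{prob}

\begin{prob}
What is the minimum order of a planar oriented graph $D$ with $\tau(D)>2\nu(D)$? By Theorem~\ref{th:main}, it is at most $15$.
\end{prob}

\end{document}
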